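\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill$\Box$\vspace{0.1in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{On the Inapproximability of Triangle Packing\\ Without Amplifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ashley, Berger-Wolf, Berman,
Chaovalitwongse, DasGupta and Kao~\cite{A09} that, assuming RP$\neq$NP,
{\em triangle packing} cannot be approximated within $(76/75)-\eps$, even on
graphs that have an almost perfect packing. Their reduction from linear
equations over GF$(2)$ uses amplifier graphs to keep the occurrences of a
variable consistent. We show that a plain ring of triangles is enough if the
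occurrences are placed on it in random order. The analysis is a single
first-moment calculation that needs no expansion property and no normalization
of solutions. It also improves the constant to $70/69$.
\end{abstract}

\section{Introduction}

This paper concerns the approximability of the following problem.

\paragraph{Triangle Packing Problem (TP)}
A {\em packing} in an undirected graph is a collection of triangles no two of
which share a node. Given the graph, we want a packing with as many triangles
as possible, or equivalently one that leaves as few nodes as possible
{\em uncovered}.

\subsection{Motivation}

TP is a basic special case of $3$-set packing, and its hardness constant is
inherited by other problems, such as the sibling reconstruction problems
of~\cite{A09}. It admits a $((3/2)+\eps)$-approximation~\cite{HS89} and even a
$((4/3)+\eps)$-approximation~\cite{C13}, and it is APX-hard~\cite{K91,CR02}.
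The known explicit lower bounds are $95/94$ assuming P$\neq$NP~\cite{CC06} and
$76/75$ assuming RP$\neq$NP~\cite{A09}. Recent lower bounds for $k$-set
packing~\cite{LST25,HM26} are stated for sufficiently large $k$ and do not
address this case.

Both explicit bounds rest on the {\em amplifiers} of Berman and
Karpinski~\cite{BK99}. These are sparse graphs with a precise expansion
property, whose existence requires a delicate probabilistic argument. It is
natural to ask whether this machinery is needed.

\section{A Useful Problem for Reductions}

A maximization problem is {\em $r$-inapproximable} under an assumption if the
assumption rules out a polynomial-time algorithm that always achieves at least
$1/r$ times the optimum. The only hardness result that we use is the one from
which~\cite{A09} also starts.

\paragraph{$3$-LIN-$2$}
An instance consists of $m$ linear equations over GF$(2)$, each in three
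distinct variables. We write it multiplicatively: variables take values in
$\{+1,-1\}$, an equation has the form $xyz=\beta$ with $\beta\in\{+1,-1\}$, and
the {\em literals} of $x$ are $x$ and $-x$. H\aa stad~\cite{H01} proved that,
for every constant $0<\eta<1/4$, it is NP-hard to distinguish
\begin{itemize}
\item {\em yes-instances}, in which some assignment satisfies at least
$(1-\eta)m$ equations, from
\item {\em no-instances}, in which every assignment satisfies at most
$(\frac12+\eta)m$ equations.
\end{itemize}

\subsection{Our Results and Techniques}

The table compares our proof with the earlier ones.

\begin{center}
\begin{tabular}{||l||c|c|l||}
\hline
Source & $r$-inapproximability & Assumption & Consistency gadget\\
\hline\hline
\cite{CC06} & $(95/94)-\eps$ & P$\neq$NP & amplifier\\
\cite{A09} & $(76/75)-\eps$ & RP$\neq$NP & amplifier\\
Theorem~\ref{main} & $(70/69)-\eps$ & RP$\neq$NP & ring\\
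\hline
\end{tabular}
\end{center}

\paragraph{Counting in place of expansion}
An amplifier makes every inconsistent solution so expensive that it can be
normalized to a consistent one. A ring does nothing of the kind, since two
uncovered nodes suffice to flip half of it. However, a ring has {\em very few}
nearly perfect packings, because a packing is essentially determined by the
nodes it misses. When the occurrences are attached in random order, each fixed
packing of the rings behaves like a random assignment, which on a no-instance
satisfies about half of the equations at best. A union bound over these
packings then finishes the proof.

\paragraph{Relation to earlier techniques}
The ring is the truth-setting component in the textbook NP-completeness proof
for $3$-dimensional matching~\cite{GJ79}. Our equation gadget is modelled on
the smaller of the two gadgets in~\cite{A09}. Its spare node, and the
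replication of equations with negated literals, also come from there. Union
bounds over the solutions of a randomly sparsified instance were used by
Trevisan~\cite{T01} and later in~\cite{LM24,HM26}. The comparison of a random
permutation with independent trials is a standard device. Our contribution is
the observation that such a union bound, taken over the packings of the rings,
can replace the amplifier altogether.

\section{Inapproximability Result for Triangle Packing}

Part~(i) of the next theorem is Theorem~1 of~\cite{A09}.

\begin{Theorem}\label{main}
Assume RP$\neq$NP and let $0<\eps<1/2$.
\begin{description}
\item[(i)] No randomized polynomial-time algorithm, given a graph with $228n$
nodes that has a packing of at least $(76-\eps)n$ triangles, finds with
probability at least $1/2$ a packing of at least $(75+\eps)n$ triangles.
\item[(ii)] TP is $((70/69)-\eps)$-inapproximable, even by randomized
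algorithms.
\end{description}
\end{Theorem}

\begin{proof}
{\bf Plan of the proof.}
Let $\eta=\eps/100$. From an instance $S$ of $3$-LIN-$2$ we build, in
polynomial time, a random graph $G$ with $10M$ nodes, where $M$ is a multiple
of $228$. It will have two properties.
\begin{description}
\item[(A)] If $S$ is a yes-instance, then $G$ always has a packing that leaves
at most $4\eta M$ nodes uncovered.
\item[(B)] If $S$ is a no-instance, then with probability at least $3/4$ every
packing of $G$ leaves more than $M/7$ nodes uncovered.
\end{description}

These imply the theorem. For~(i), put $n=10M/228$. Since $4\eta M\le 3\eps n$,
the packing in~(A) has at least $(76-\eps)n$ triangles. On the other hand, a
packing of at least $75n$ triangles leaves at most $3n=10M/76<M/7$ nodes
uncovered. Run the supposed algorithm twice on $G$, and accept if it returns a
packing of at least $(75+\eps)n$ triangles. Yes-instances are accepted with
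probability at least $3/4$ and no-instances with probability at most $1/4$.
Thus NP$\subseteq$BPP. This gives NP$=$RP, since a satisfying assignment can
then be found by self-reduction and checked~\cite{Ko82}. Part~(ii) follows in
the same way, because the ratio between the optima in~(A) and~(B) exceeds
\[
\frac{10-4\eta}{10-1/7}>\frac{70}{69}-\eps .
\]

\step{An informal overview of the calculation.}
The graph has $3M$ ring nodes and $M$ parity tests. On a no-instance, a fixed
packing of the rings passes all the tests with probability at most about
$2^{-M}$. An exception can be made at any of $4M$ places, by missing a ring
node or failing a test, and each exception costs an uncovered node. There are
at most $(28e)^{M/7}$ ways to make up to $M/7$ exceptions. This is far fewer
than $2^M$, because $28e<2^7$.

\step{The instance translation.}
Let $S$ have $m$ equations and $v$ variables, each of which occurs in some
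equation. Let $t$ be the least multiple of $57$ for which $M=4mt$ is at least
$v^2$ and at least a sufficiently large constant depending on $\eta$.
\begin{enumerate}
\item {\em Tests.}
For each equation $xyz=\beta$, and each of the four sign patterns with
$\sigma_1\sigma_2\sigma_3=\beta$, make $t$ copies of the triple of literals
$(\sigma_1x,\sigma_2y,\sigma_3z)$. These $M$ triples are the {\em tests}. An
assignment satisfies the equation exactly when an even number of the literals
in such a test equal $-1$. The literals $x$ and $-x$ occur in the same number
$N_x$ of tests, where $2\le N_x\le M$ and $\sum_x 2N_x=3M$.

\item {\em Rings.}
For each variable $x$ take a cycle of $2N_x$ {\em ring nodes}, and label its
edges alternately $x$ and $-x$. For each edge add a {\em literal node} that has
the same label and is adjacent to both ends of the edge. The triangles so
formed are the {\em ring triangles}.

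\item {\em Cliques.}
For each test take a clique on four new nodes $a,b,c,s$, and call $s$ its
{\em spare} node. Join all the $M$ spare nodes to one another.

\item {\em Random wiring.}
Independently for each literal, choose a uniformly random bijection between its
occurrences in tests and the literal nodes labelled with it. Each test thereby
receives three literal nodes. Join each of them to all four nodes of the clique
of that test. These seven nodes form the {\em gadget} of the test.
\end{enumerate}
The graph $G$ has $3M+3M+4M=10M$ nodes. No two literal nodes are adjacent, and
the cycles have length at least $4$, so every triangle through a ring node is a
ring triangle. Every other triangle lies inside one gadget or consists of three
spare nodes.

A {\em selection} is a set $R$ of disjoint ring triangles. The family of
selections does not depend on the wiring. A literal node is {\em free} if $R$
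does not cover it, and a test {\em fails} if an odd number of its three literal
nodes are free. Write $u(R)$ for the number of ring nodes not covered by $R$,
and $f(R)$ for the number of failed tests.

\step{Proof of (A).}
Fix an assignment that violates at most $\eta m$ equations. Select the ring
triangles whose label has value $+1$. They cover all ring nodes, the free
literal nodes are those of value $-1$, and at most $\eta M$ tests fail. In a
gadget with exactly two free nodes $p,q$, add the triangles $\{p,a,b\}$ and
$\{q,c,s\}$. In every other gadget add $\{a,b,c\}$. Finally, cover the unused
spare nodes three at a time. What remains is at most three literal nodes per
failed test and at most two spare nodes, so at most $3\eta M+2\le 4\eta M$
nodes are uncovered.

\step{Each failed test costs a node.}
Let $P$ be any packing and let $R$ consist of its ring triangles. We claim that
\begin{equation}\label{cost}
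P\text{ leaves at least }u(R)+f(R)\text{ nodes uncovered.}
\end{equation}
The $u(R)$ ring nodes missed by $R$ are missed by $P$. It therefore suffices to
show that, in each failed test, $P$ misses one of $a,b,c$ or one of the free
literal nodes. Suppose it covers them all. The triangles that do so lie inside
the gadget, and together they cover exactly these nodes and possibly $s$. With
one free node this makes $4$ or $5$ nodes, which is not a multiple of $3$. With
three free nodes, each lies in its own triangle together with two nodes of the
clique, but the clique has only four nodes. This proves~(\ref{cost}).

\step{The rings have few good selections.}
Put $\lambda=1/28$. A selection is the same thing as a matching in each cycle.
A matching in a cycle is determined by the set of nodes it misses, except that
there are two perfect matchings. Hence
\begin{equation}\label{count}
\sum_R\lambda^{u(R)}\;\le\;\prod_x 2(1+\lambda)^{2N_x}
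\;=\;2^v(1+\lambda)^{3M}.
\end{equation}

\step{A fixed selection fails many tests.}
Let $S$ be a no-instance and fix a selection $R$. We claim that, over the
random wiring,
\begin{equation}\label{moment}
\E\,\lambda^{f(R)}\;\le\;(M+1)^{2v}\bigl(0.51\,(1+\lambda)\bigr)^M .
\end{equation}
Give each literal node the sign $-1$ if it is free and $+1$ otherwise. A test
passes exactly when the product of its three signs is $+1$. For a literal
$\ell$, let $\alpha_\ell$ be the average sign of the nodes labelled $\ell$.

Consider first the {\em independent model}, in which every occurrence of every
literal $\ell$ draws its own independent sign with mean $\alpha_\ell$. Here the
tests are independent, and a test $T=(\ell_1,\ell_2,\ell_3)$ passes with
probability $\pi_T=(1+\alpha_{\ell_1}\alpha_{\ell_2}\alpha_{\ell_3})/2$. Write
\[
\alpha_{x}=\mu_x-d_x,\qquad \alpha_{-x}=-\mu_x-d_x .
\]
Then $|\mu_x|\le1$. Also $d_x\ge0$, because $R$ contains at most half of the
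triangles of the ring of $x$. Over the four sign patterns of an equation
$xyz=\beta$, each $\sigma_i$ and each $\sigma_i\sigma_j$ with $i\ne j$ averages
to zero. So the product
$(\sigma_1\mu_x-d_x)(\sigma_2\mu_y-d_y)(\sigma_3\mu_z-d_z)$ averages to
\[
\beta\mu_x\mu_y\mu_z-d_xd_yd_z\;\le\;\beta\mu_x\mu_y\mu_z .
\]
Now $(1+\beta\mu_x\mu_y\mu_z)/2$ is the probability that the equation is
satisfied when the variables of $S$ are set independently with means $\mu_x$.
Since $S$ is a no-instance, the average of $\pi_T$ over all tests is therefore
at most $\frac12+\eta\le0.51$. By the AM--GM inequality, the expectation of
$\lambda^{f(R)}$ in the independent model is
\[
\prod_T\bigl(\lambda+(1-\lambda)\pi_T\bigr)
\;\le\;\bigl(\lambda+0.51(1-\lambda)\bigr)^M
\;\le\;\bigl(0.51\,(1+\lambda)\bigr)^M .
\]

Now return to the wiring. Suppose that $k$ of the $N$ nodes labelled $\ell$
have sign $+1$. The wiring hands these signs to a uniformly random set of $k$
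occurrences of $\ell$. This is exactly the independent model conditioned on
$\ell$ drawing $+1$ precisely $k$ times. The condition has probability at least
$1/(N+1)\ge1/(M+1)$, since $k$ is the most likely of the $N+1$ values of a
binomial variable with parameters $N$ and $k/N$. The conditions for the $2v$
literals are independent. Imposing all of them thus multiplies the expectation
of a nonnegative variable by at most $(M+1)^{2v}$, which
proves~(\ref{moment}).

\step{Proof of (B).}
If some packing leaves at most $M/7$ nodes uncovered, then by~(\ref{cost}) we
have $\sum_R\lambda^{u(R)+f(R)}\ge\lambda^{M/7}$. By Markov's inequality,
(\ref{count}) and~(\ref{moment}), the probability of this is at most
\[
\lambda^{-M/7}\,2^v(M+1)^{2v}\bigl(0.51\,(1+\lambda)^4\bigr)^M
=\bigl(2(M+1)^2\bigr)^{v}
\Bigl(28\,\bigl(1+\tfrac1{28}\bigr)^{28}\,0.51^7\Bigr)^{M/7}.
\]
We have $28(1+\frac1{28})^{28}<28e<77$, $\;0.51^7<0.009$ and $v\le\sqrt M$. So
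the probability is at most $\bigl(2(M+1)^2\bigr)^{\sqrt M}\,0.7^{M/7}$, which
is below $1/4$ once $M$ exceeds an absolute constant.
\end{proof}

\begin{remark}
{\rm
The cliques serve only to shorten the description: Theorem~\ref{main} also
holds for $K_4$-free graphs of maximum degree $6$. Let $p,q,r$ be the literal
nodes of a test. Replace the edges of its gadget by the $5$-cycle $p,q,r,c,b$,
the edges from $a$ to these five nodes, and the edges $sr,sc,sb$. Split the
copies of each test into groups of three, and join spare nodes only within a
group. Adjacent literal nodes belong to different rings, so no new triangle
passes through a ring node.

For~(A), cover two free nodes by $\{p,q,a\},\{b,c,s\}$, by
$\{q,r,a\},\{b,c,s\}$ or by $\{p,a,b\},\{r,c,s\}$. The three spare nodes of a
group are then all used or all unused. For~(\ref{cost}), the case of one free
node is unchanged. With three free nodes, every triangle of the gadget through
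$p$ or $q$ contains $a$. This forces $\{p,q,a\}$, after which the nonadjacent
nodes $r$ and $b$ cannot both be covered.
}
\end{remark}

\section{Conclusion and Further Research}

We obtained the $76/75$ bound for triangle packing, and slightly more, from
H\aa stad's theorem by counting the packings of a ring. Two questions remain.
First, can the wiring be chosen deterministically? Our reduction is randomized,
like that of~\cite{A09}, so it does not supersede the bound of~\cite{CC06}
under the weaker assumption P$\neq$NP. Second, can the same counting argument
replace amplifiers in other reductions to bounded-degree problems?

\begin{thebibliography}{99}

\bibitem{A09}
M.~Ashley, T.~Berger-Wolf, P.~Berman, W.~Chaovalitwongse, B.~DasGupta and
M.-Y.~Kao. On approximating four covering and packing problems.
{\em J. Comput. Syst. Sci.} 75 (2009), 287--302. arXiv:1102.1006.

\bibitem{BK99}
P.~Berman and M.~Karpinski. On some tighter inapproximability results.
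{\em Proc. ICALP}, 1999, 200--209.

\bibitem{CR02}
A.~Caprara and R.~Rizzi. Packing triangles in bounded degree graphs.
{\em Inform. Process. Lett.} 84 (2002), 175--180.

\bibitem{CC06}
M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a. Complexity of approximating bounded
variants of optimization problems. {\em Theoret. Comput. Sci.} 354 (2006),
320--338.

\bibitem{C13}
M.~Cygan. Improved approximation for 3-dimensional matching via bounded
pathwidth local search. {\em Proc. FOCS}, 2013.

\bibitem{GJ79}
M.~R.~Garey and D.~S.~Johnson. {\em Computers and Intractability}.
Freeman, 1979.

\bibitem{HM26}
M.~Hajiaghayi and D.~Mittal. Settling the approximability of $k$-set packing,
$k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.

\bibitem{H01}
J.~H\aa stad. Some optimal inapproximability results.
{\em J. ACM} 48 (2001), 798--859.

\bibitem{HS89}
C.~A.~J.~Hurkens and A.~Schrijver. On the size of systems of sets every $t$ of
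which have an SDR, with an application to the worst-case ratio of heuristics
for packing problems. {\em SIAM J. Discrete Math.} 2 (1989), 68--72.

\bibitem{K91}
V.~Kann. Maximum bounded 3-dimensional matching is MAX SNP-complete.
{\em Inform. Process. Lett.} 37 (1991), 27--35.

\bibitem{Ko82}
K.-I.~Ko. Some observations on the probabilistic algorithms and NP-hard
problems. {\em Inform. Process. Lett.} 14 (1982), 39--43.

\bibitem{LM24}
E.~Lee and P.~Manurangsi. Hardness of approximating bounded-degree Max 2-CSP
and independent set on $k$-claw-free graphs. {\em Proc. ITCS}, 2024.
arXiv:2309.04099.

\bibitem{LST25}
E.~Lee, O.~Svensson and T.~Thiery. Asymptotically optimal hardness for $k$-set
packing and $k$-matroid intersection. {\em Proc. STOC}, 2025.

\bibitem{T01}
L.~Trevisan. Non-approximability results for optimization problems on bounded
degree instances. {\em Proc. STOC}, 2001, 453--461.

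\end{thebibliography}
\end{document}
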